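\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Branching laws for Zariski dense subgroups]{Discrete components in branching laws for Zariski dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction of an arbitrary irreducible unitary representation $\pi$ of a simple Lie group, of any rank, to a Zariski dense discrete subgroup $\Gamma$. We prove that either the restriction is majorised by the regular representation, in the sense that $\|\pi(f)\|\le\|\lambda(|f|)\|$ for all $f$, or it contains an irreducible subrepresentation of finite multiplicity. If $\Gamma$ has rapid decay, for instance if it is hyperbolic, then a discrete component exists when the integrability exponent of $\pi$ on $\Gamma$ is larger than $2$, and there is none when it is smaller than $2$. For scalar holomorphic representations, including the minimal ones, the component has multiplicity one and is generated by an integral of the reproducing kernel against a measure on the boundary.
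\end{abstract}

\maketitle

\section{Introduction}

When an irreducible unitary representation $\pi$ of a Lie group $G$ is restricted to a subgroup, a basic question is whether the decomposition has a discrete part. For reductive subgroups there is a large literature; see for example \cite{kob, ner, zhang}. One mechanism which produces discrete components was found by Neretin and Olshanski (\cite{no}): the representation space may contain distributions carried by an invariant subset of a boundary. Sepp\"anen (\cite{sep}) decomposed the minimal holomorphic representation of $SU(n,m)$ under $SO(n,m)$. He showed that there is a discrete part exactly when $n-m>2$, and he realised one component by integrating the reproducing kernel over the real points of the Shilov boundary.

Much less is known for discrete subgroups. Cowling and Steger (\cite{cs}) proved that, outside the discrete series, $\pi$ stays irreducible on a lattice in a simple group. In negative curvature, representations carried by limit sets have been studied by Bunke and Olbrich (\cite{bo}) and by Bader and Muchnik (\cite{bm}). Analogues of the complementary series were constructed in that setting by Boucher (\cite{bou}) and by Boyer and Picaud (\cite{bp}). These works use either finite covolume or hyperbolic geometry. We know of no earlier general existence theorem for discrete components when the rank is higher and the covolume is infinite.

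In this paper we prove such a theorem. Let $G$ be simple, let $\Gamma\subset G$ be discrete and Zariski dense, and let $\lambda$ be the regular representation of $\Gamma$. A representation $\pi$ of $\Gamma$ is called \emph{tempered} if $\|\pi(f)\|\le\|\lambda(f)\|$ for all finitely supported functions $f$ on $\Gamma$. Consider the condition
\begin{equation}\label{cond}
\|\pi(f)\|>\|\lambda(|f|)\|\quad\text{for some finitely supported $f$ on $\Gamma$.}
\end{equation}
Our main result, Theorem \ref{main}, is that \emph{under \eqref{cond} the restriction $\pi|_\Gamma$ contains a non-tempered irreducible subrepresentation with finite multiplicity.} Nothing else is assumed about $\pi$ or about the geometry of $\Gamma$.

For groups with rapid decay the theorem gives a sharp threshold. This class includes all hyperbolic groups, and hence all Anosov subgroups. Let $p(\pi,\Gamma)$ be the infimum of the numbers $p$ for which the smooth matrix coefficients of $\pi$ lie in $\ell^p(\Gamma)$. Then there is a discrete component if $p(\pi,\Gamma)>2$, and there is none if $p(\pi,\Gamma)<2$ (Theorem \ref{rd}). In particular, every non-tempered restriction has one. For scalar holomorphic representations the component has multiplicity one and is generated by a boundary integral of the kind used in \cite{sep} (Theorem \ref{hol}). We do not decompose the orthogonal complement, and we do not settle the case $p(\pi,\Gamma)=2$.

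In higher rank, distinct limit points need not be transverse, and the relevant elements of $\Gamma$ may go to infinity along a wall of the Weyl chamber. We deal with the first difficulty by a variational problem for a random walk, in which a small penalty term makes the non-transverse pairs negligible. The second difficulty forces us to use boundary values in a possibly infinite dimensional module for a Levi subgroup. We show that the commutant of $\Gamma$ acts pointwise on these values, and that Zariski density makes this action invariant under the identity component of the Levi subgroup.

Several ingredients are borrowed. Passing an intertwining operator to the boundary by averaging over $\Gamma$ is the idea of \cite{cs}. Lemma \ref{lead} is a form of the classical asymptotic expansion (\cite{cm, wal}). The ping-pong construction follows \cite{ams, ben, quint}; see also \cite{ske}. The use of cross ratios in Proposition \ref{holonomy} is in the spirit of \cite{ben, gr}.

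Section 2 collects the facts we need on parabolic subgroups and smooth vectors. Section 3 constructs random products which follow a given direction, and Section 4 chooses the direction. In Section 5 we obtain vectors carried by the boundary. Section 6 determines how the commutant acts on them and proves the main theorem. Section 7 treats rapid decay and the holomorphic representations.

\section{Preliminaries}

Throughout, $G$ is a connected non-compact simple Lie group with finite centre, and $\pi$ is a non-trivial irreducible unitary representation of $G$ on $\HH$. We write $gv$ for $\pi(g)v$. A subgroup is Zariski dense if its adjoint image is Zariski dense in $\Ad(G)$. Such a subgroup has a finitely generated Zariski dense subgroup (\cite{tits}). The group $\Gamma$ is always discrete and Zariski dense.

\subsection{Cartan decomposition}
Write $G=K\exp(\fa^+)K$, where $\fa^+$ is the closed positive chamber, and let $\kappa:G\to\fa^+$ be the Cartan projection. Put $|g|=\|\kappa(g)\|$. Then
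\[
\|\kappa(g_1gg_2)-\kappa(g)\|\le|g_1|+|g_2|,\qquad \#\{\gamma\in\Gamma:|\gamma|\le R\}\le Ce^{CR}.
\]
For $X\in\fa^+$ we set
\[
G(X,t,r)=\{g\in G:\|\kappa(g)-tX\|\le rt\}.
\]
Let $w_0\in K$ represent the longest element of the Weyl group, and let $\iota X=-\Ad(w_0)X$. Then $\kappa(g^{-1})=\iota\kappa(g)$.

For each simple restricted root $\alpha$ there is an irreducible representation $\rho_\alpha$ of $\Ad(G)$ with the following properties (cf.\ \cite{bq}). Its highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight, and the highest weight space is a line. The other weights are obtained from $\chi_\alpha-\alpha$ by subtracting simple roots. In a suitable Euclidean norm, $K$ acts orthogonally, $\fa$ acts symmetrically, and $\log\|\rho_\alpha(g)\|=\chi_\alpha(\kappa(g))$. In particular, $\chi_\alpha\circ\kappa$ is subadditive. We put
\[
\Delta_\alpha(g)=\langle\rho_\alpha(g)v_\alpha,v_\alpha\rangle,\qquad \chi=\sum_\alpha(\chi_\alpha+\chi_\alpha\circ\iota),
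\]
where $v_\alpha$ is a unit highest weight vector. The form $\chi$ is $\iota$-invariant, and it is a combination of the $\chi_\alpha$ with positive coefficients.

\subsection{Parabolic subgroups}
Given $0\ne X\in\fa^+$, let $a_t=\exp tX$ and let $L$ be the centraliser of $X$. Let $\fn$ and $\bar\fn$ be the sums of the positive and of the negative eigenspaces of $\operatorname{ad}X$, with groups $N$ and $\bar N$. Put $P=LN$, and let $\alpha_0$ be the least positive eigenvalue of $\operatorname{ad}X$.

The open cell $\mathcal O=\bar NLN$ is the set where $\Delta_\alpha\neq0$ for all simple $\alpha$ with $\alpha(X)>0$. We write $g=(g)_-(g)_0(g)_+$ for the factorisation of $g\in\mathcal O$. In the adjoint group the factors are regular functions on $\mathcal O$. Hence
\begin{equation}\label{cell}
|(g)_-|+|(g)_0|+|(g)_+|\le C\Big(1+|g|+\sum_{\alpha(X)>0}\log^+|\Delta_\alpha(g)|^{-1}\Big).
\end{equation}

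\subsection{Smooth vectors}
The topology of the space $\HH^\infty$ of smooth vectors is given by the $K$-invariant norms $\|v\|_d=\|(1-\sum Y_j^2)^{d/2}v\|$, $d\in\mathbb N$. Here $\{Y_j\}$ is an orthonormal basis of $\fg$ for the Cartan inner product. We have
\[
\|gv\|_d\le C_de^{C_d|g|}\|v\|_d,\qquad \|(\exp Y)v-v\|_d\le C_d\|Y\|\,\|v\|_{d+1}\quad(\|Y\|\le1).
\]
There is an orthonormal basis $\{e_i\}$ of $K$-finite eigenvectors of $\sum Y_j^2$. Write $\|e_i\|_d=\tau_i^d$. By Harish-Chandra's bound for the $K$-multiplicities there is an integer $d_*$ such that
\begin{equation}\label{basis}
\sum_i\tau_i^{-d_*}<\infty,\qquad\text{while}\qquad|\langle v,e_i\rangle|\le\tau_i^{-d}\|v\|_d\quad\text{for all }d.
\end{equation}

For $g\in G$ and $X\in\fa^+$ define
\[
\Phi_d(g)=\sup_{\|v\|_d,\|w\|_d\le1}|\langle gv,w\rangle|,\qquad
\beta(X)=\inf_d\,\limsup_{t\to\infty}\frac1t\log\Phi_d(\exp tX).
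\]
The function $\Phi_d$ is bi-$K$-invariant and decreases with $d$. It satisfies
\begin{equation}\label{moderate}
\Phi_d(g_1gg_2)\le C_d^2e^{C_d(|g_1|+|g_2|)}\Phi_d(g).
\end{equation}
Hence $\beta:\fa^+\to[-\infty,0]$ is an infimum of continuous functions, and so it is upper semicontinuous.

\subsection{Leading terms}
In this subsection $X\ne0$, and $\beta=\beta(X)$ is finite.

\begin{lemma}\label{lead}
There are a non-zero continuous sesquilinear form $J$ on $\HH^\infty$, integers $d_0,q$, and a number $c_0>0$, such that the following holds for $t\ge1$, with $\NN=\{v:J(v,\cdot)=0\}$.
\begin{enumerate}
\item[(a)] $J(a_tv,w)$ is an exponential polynomial in $t$ whose exponents have real part $\beta$. If $\|v\|_{d_0},\|w\|_{d_0}\le1$, then
\[
|\langle a_tv,w\rangle-J(a_tv,w)|\le Ce^{(\beta-c_0)t},\qquad|\langle a_tv,w\rangle|\le Ct^qe^{\beta t}.
\]
\item[(b)] $\NN$ is $L$-invariant and contains $\bar\fn\HH^\infty$. In particular, $\bar N$ acts trivially on $\HH^\infty/\NN$.
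\item[(c)] There are polynomials $p_t^\pm$ of degree less than $q$, with coefficients $O(t^qe^{\pm\beta t})$, such that $a_{\pm t}v\equiv p_t^\pm(X)v$ modulo $\NN$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of the centre $Z(\fg)$ of the enveloping algebra is congruent modulo $\bar\fn U(\fg)$ to its Harish-Chandra image in $Z(\fl)$. Moreover, $Z(\fl)$ is integral over the image of $Z(\fg)$. Since $\pi$ has an infinitesimal character, there is thus a monic polynomial $p$, of degree $q$ say, such that $p(X)=\sum Z_jD_j$ on $\HH^\infty$. Here the $Z_j\in\bar\fn$ are root vectors and $D_j\in U(\fg)$. For $\varphi(t)=\langle a_tv,w\rangle$ we get
\[
p(d/dt)\varphi(t)=-\sum_j\langle a_tD_jv,\Ad(a_t)(Z_j)w\rangle=O(e^{(\beta-\alpha_0/2)t})\|v\|_{d_0}\|w\|_{d_0}
\]
for some $d_0\ge q$.

Choose $c_0<\alpha_0/2$ so that no root of $p$ has real part in $[\beta-c_0,\beta)$. Variation of constants gives $\varphi(t)=A_t(v,w)+O(e^{(\beta-c_0)t})$, where $A_t(v,w)$ is a unique exponential polynomial with exponents of real part at least $\beta$. It is annihilated by $p(d/dt)$. Its coefficients and the constant in the remainder are bounded by $C\|v\|_{d_0}\|w\|_{d_0}$. By the definition of $\beta$, all the exponents have real part $\beta$, and $A$ is not identically zero.

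Put $J=A_0$. By uniqueness we have
\[
A_t(v,w)=J(a_tv,w),\qquad A_t(Xv,w)=\tfrac{d}{dt}A_t(v,w),\qquad J(mv,mw)=J(v,w)
\]
for $m\in L$. Also $J(Zv,w)=0$ for $Z\in\bar\fn$, since the corresponding matrix coefficient is $O(e^{(\beta-\alpha_0/2)t})$. This proves (a) and (b). For (c), let $p_t^\pm$ interpolate $z\mapsto e^{\pm tz}$, with multiplicities, at the roots of $p$ of real part $\beta$.
\end{proof}

We write $v^{(t)}=p_t^-(X)v$. Thus
\begin{equation}\label{vt}
a_tv^{(t)}\equiv v\pmod\NN,\qquad\|v^{(t)}\|_d\le C_dt^qe^{-\beta t}\|v\|_{d+q}.
\end{equation}
It follows that $\langle a_tv^{(t)},w\rangle\to J(v,w)$, uniformly on bounded subsets of $\HH^\infty$.

\begin{lemma}\label{lower}
Let $t$ be large, and let $\eta$ be a finitely supported probability measure on $G(X,t,r)$. For every $d$ there are smooth vectors $v_g$ with $\|v_g\|_d\le1$ and
\[
\Big\|\sum_g\eta(g)\,gv_g\Big\|\ge C_d^{-1}t^{-q}e^{(\beta-C_dr)t}.
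\]
\end{lemma}

\begin{proof}
Fix $v,w$ with $J(v,w)=1$. Cover $K$ by finitely many sets, each of which has a point $k_0$ such that $\operatorname{Re}J(v,k^{-1}k_0w)\ge1/2$ for all $k$ in the set. Write $g=k_ga_tb_g$ with $k_g\in K$ and $|b_g|\le rt$. One of the sets contains $k_g$ with probability at least $1/C$. Put $v_g=b_g^{-1}v^{(t)}$ for these $g$, and $v_g=0$ otherwise. For these $g$ we have $\operatorname{Re}\langle gv_g,k_0w\rangle\ge1/4$ when $t$ is large. It remains to rescale the $v_g$, using \eqref{vt}.
\end{proof}

\section{Random products}

Let $S\subset G$ be the support of a finitely supported probability measure, and give $\Omega=S^{\mathbb N}$ the product measure. For $\omega=(s_1,s_2,\ldots)$ put $\gamma_n(\omega)=s_1\cdots s_n$. We denote the law of $\gamma_n$ by $\eta_n$, and the expectation by $\EE$.

\begin{prop}\label{pp}
Let $0\neq X\in\fa^+$, and let $\Gamma_0$ be a finitely generated Zariski dense subgroup. There are a finite set $F_*\subset\Gamma_0$ and a constant $C$ such that the following holds for all small $r$ and all integers $\ell\ge\ell(r)$.

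Let $\eta$ be a finitely supported probability measure on $G(X,\ell,r)$. Then there are sets $F\subset F_*$ and $R\subset G$, with $\eta(R)\ge1/C$, which have the following property. Let each letter $s_i$ be distributed as $u\gamma$, where $u$ is uniform in $F$ and $\gamma$ is independent of $u$, with law $\eta$ conditioned on $R$. Then there is a continuous map $x:\Omega\to G$ with $|x|\le C\le r\ell$ such that:
\begin{enumerate}
\item[(a)] $\gamma_n=x\,a_{n\ell}\,b_n$ with $|b_n|\le2rn\ell$;
\item[(b)] $x(s\omega)P=s\,x(\omega)P$ for $s\in S$;
\item[(c)] if $\omega_0=(s,s,\ldots)$, and $\varphi$ is a real analytic germ on $G/P$ at $x(\omega_0)P$ with $\varphi(x(\omega)P)=0$ for all $\omega$ near $\omega_0$, then $\varphi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g_1,\ldots,g_j$ generate $\Gamma_0$. Given $k,k'\in K$, Zariski density gives $u_0\in\Gamma_0$ such that $F=\{u_0,g_1u_0,\ldots,g_ju_0\}$ satisfies $k'Fk\subset\mathcal O$. Choose compact neighbourhoods $U$ and $U'$ of $k$ and $k'$ in $K$, and $W$ of $e$ in $N$, such that the compact set $Q=WU'FU$ lies in $\mathcal O$. Finitely many of the sets $U\times U'$ cover $K\times K$. Let $F_*$ be the union of the corresponding sets $F$. For one of these choices, $R=U\exp(\fa^+)U'$ has $\eta$-measure at least $1/C$. Every letter can then be written as
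\[
s=y_s\,a_\ell\,m_s\,y_s',\qquad y_s\in FU,\quad y_s'\in U',\quad m_s\in\exp\fa,\quad|m_s|\le r\ell.
\]

We define inductively a factorisation $\gamma_n=x_nl_nz_ny'_{s_n}$ with $l_n\in L$ and $z_n\in W$. Start with $x_1=y_{s_1}$, $l_1=a_\ell m_{s_1}$ and $z_1=e$. For $s=s_{n+1}$, the element $q_n=z_ny'_{s_n}y_s$ lies in $Q$, and we put
\begin{gather*}
x_{n+1}=x_n\,l_n(q_n)_-l_n^{-1},\qquad l_{n+1}=l_n(q_n)_0a_\ell m_s,\\
z_{n+1}=(a_\ell m_s)^{-1}(q_n)_+(a_\ell m_s).
\end{gather*}
If $r$ is small and $\ell$ is large, then $z_{n+1}\in W$. Moreover, $l_i$ and $l_n^{-1}l_{n+i}$ differ from $a_{i\ell}$ by elements of $L$ of length at most $i(r\ell+C)$. So they act on $\bar\fn$ with norm at most $2^{-i}$. It follows that $x_n$ converges uniformly to a map $x$, and that both $x$ and $l_n^{-1}x_n^{-1}x\,l_n$ are bounded independently of $n,r,\ell$. This proves (a). The same recursion shows that $\gamma_nyP\to xP$ for any fixed $y\in FU$, which gives (b).

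The Zariski closure of the semigroup generated by $S$ is a group. It contains $(g_iu_0\gamma)(u_0\gamma)^{-1}=g_i$ for all $i$. By (b), the set $x(\Omega)P$ is therefore Zariski dense in $G/P$.

Let $x_0=x(\omega_0)$. By (b), $p=x_0^{-1}sx_0$ lies in $P$. By (a), $p^n=a_{n\ell}b_nx_0$, and this element acts on $\fg/(\fl+\fn)$ with norm tending to zero. Hence the eigenvalues of $\Ad((p)_0)$ have modulus less than $1$ on $\bar\fn$, and, by duality, greater than $1$ on $\fn$. In particular, $p=z(p)_0z^{-1}$ for some $z\in N$. In the chart $Y\mapsto x_0z\exp(Y)P$, $Y\in\bar\fn$, the element $s$ thus acts as the linear map $A=\Ad((p)_0)$. Choose $0<\theta_0<\theta_1<1$ so that the moduli of its eigenvalues lie in $(\theta_0,\theta_1)$.

Suppose that $\varphi\ne0$, and let $j_0$ be its order of vanishing at $0$. Choose $D\ge j_0$ with $\theta_1^{D+1}<\theta_0^{j_0}$. Decompose the Taylor polynomial of $\varphi$ of degree $D$ into generalised eigenvectors for composition with $A$. Let $\varphi_1$ be the sum of those whose eigenvalues have modulus greater than $\theta_1^{D+1}$. It contains the term of degree $j_0$, so $\varphi_1\ne0$.

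If $Y$ represents a point of $x(\Omega)P$, then $\varphi(A^kY)=0$ for large $k$. The value of the Taylor polynomial at $A^kY$ is then an exponential polynomial in $k$ which is $O(\theta_1^{k(D+1)})$. This forces $\varphi_1(Y)=0$, and contradicts the Zariski density of $x(\Omega)P$.
\end{proof}

\section{The choice of direction}

In Sections 4--6 we assume \eqref{cond}. For a symmetric finitely supported probability measure $\mu$ on $\Gamma$, with convolution powers $\mu^n$, define
\[
I(X)=\lim_{r\to0}\,\limsup_{n\to\infty}\frac1n\log\mu^n(G(X,n,r)),\qquad X\in\fa^+.
\]
This function is non-positive and upper semicontinuous, and it equals $-\infty$ outside a compact set. For every $R\subset\Gamma$ we have $\mu^n(R)\le\|\lambda(\mu)\|^n(\#R)^{1/2}$. Since $\Gamma$ is discrete, it follows that
\begin{equation}\label{Izero}
I(0)\le\log\|\lambda(\mu)\|.
\end{equation}

\begin{lemma}\label{upper}
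Let $\mathcal K\subset\fa^+$ be compact, let $\sigma\ge0$, and let $\Lambda>\max_{\mathcal K}(I+\beta-\sigma\chi)$. There are an integer $d$ and a neighbourhood $\mathcal K'$ of $\mathcal K$ such that
\[
\sum_{\kappa(\gamma)\in n\mathcal K'}\mu^n(\gamma)\Phi_d(\gamma)e^{-\sigma\chi(\kappa(\gamma))}\le Ce^{n\Lambda}\qquad(n\geq1).
\]
\end{lemma}

\begin{proof}
By the definitions of $I$ and $\beta$, and by \eqref{moderate}, every point of $\mathcal K$ has a neighbourhood for which the estimate holds with some $d$. Take a finite subcover and the largest $d$.
\end{proof}

When $\mathcal K$ is a large ball, the sum in the lemma extends over the whole support of $\mu^n$.

\begin{prop}\label{direction}
There are a measure $\mu$ as above, whose support contains $e$ and generates a Zariski dense subgroup, and a number $\sigma>0$, such that
\begin{equation}\label{gap}
\max(I+\beta-\sigma\chi)>\log\|\lambda(\mu)\|.
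\end{equation}
The maximum is attained at a point $X\ne0$ with $\iota X=X$.
\end{prop}

\begin{proof}
Take $f$ as in \eqref{cond}. Let $\mu_1$ be the counting measure of a finite symmetric subset of $\Gamma$ which contains $e$ and generates a Zariski dense subgroup. Put $\mu=c(|f|^**|f|+\epsilon\mu_1)$, where $c$ normalises the mass. For small $\epsilon>0$ we have $\|\lambda(\mu)\|<c\|\pi(f)\|^2$. For smooth $v$,
\[
c^n\langle\pi(f^**f)^nv,v\rangle\le\|v\|_d^2\sum_\gamma\mu^n(\gamma)\Phi_d(\gamma).
\]
Lemma \ref{upper} and the spectral theorem give $\log(c\|\pi(f)\|^2)\le\max(I+\beta)$. So \eqref{gap} holds for small $\sigma>0$. Let $X$ be a point where the maximum is attained. Then $I(X)$ and $\beta(X)$ are finite, and $X\neq0$ by \eqref{Izero}.

We show that the maximum is also attained at $\bar X=(X+\iota X)/2$. Consider the compact set
\[
\mathcal K=\{Y\in\fa^+:\chi_\alpha(Y)\le\chi_\alpha(\bar X)\text{ for all }\alpha\}.
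\]
Let $\Lambda>\max_{\mathcal K}(I+\beta)$, and take $d$ and $\mathcal K'$ from Lemma \ref{upper}, applied with $\sigma=0$. If $r$ is small and $\gamma,\gamma'\in G(X,n,r)$, then $\kappa(\gamma'^{-1}\gamma)\in2n\mathcal K'$ by subadditivity. Apply Lemma \ref{lower} to $\mu^n$ conditioned on $G(X,n,r)$, and expand the square of the norm. Since $\mu$ is symmetric, we get
\[
\mu^n(G(X,n,r))^2\,n^{-2q}e^{2n(\beta(X)-C_dr)}\le C\sum_{\kappa(\gamma)\in2n\mathcal K'}\mu^{2n}(\gamma)\Phi_d(\gamma)\le Ce^{2n\Lambda}.
\]
Letting $n\to\infty$ and then $r\to0$ gives $(I+\beta)(X)\le\Lambda$.

Hence some $Y\in\mathcal K$ satisfies $(I+\beta)(Y)\ge(I+\beta)(X)$. We also have $\chi(Y)\le\chi(\bar X)=\chi(X)$, with equality only if $Y=\bar X$. Since $\sigma>0$, the maximality of $X$ forces equality. So $\bar X$ is a maximum point.
\end{proof}

From now on $\mu$, $\sigma$ and $X$ are fixed as in the proposition. We write $\beta=\beta(X)$, and put
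\[
c_1=I(X)+\beta-\log\|\lambda(\mu)\|>0.
\]
Since $\iota X=X$, we have $a_{-t}w_0=w_0a_t$. Also, conjugation by $w_0$ preserves $L$ and interchanges $N$ and $\bar N$.

\begin{prop}\label{energy}
For every $\epsilon>0$ there is an integer $d>d_0$ such that, for every small $r$, there is a random product in $\Gamma$ as in Proposition \ref{pp} with the following properties. Put $t=n\ell$. Let $g$ be $\gamma_n$ or $\gamma_n^{-1}$, and let $g_1,g_2$ be independent copies of $g$. Then
\begin{gather}
\EE\big[\Phi_d(g_2^{-1}g_1)e^{-\sigma\chi(\kappa(g_2^{-1}g_1))}\big]\le Ce^{2t(\beta-\sigma\chi(X)+\epsilon)},\label{en}\\
\|\lambda(\eta_n)\|\le e^{(\beta-c_1+\epsilon)t}.\label{reg}
\end{gather}
\end{prop}

\begin{proof}
Let $\Lambda_0\le0$ be the maximum in \eqref{gap}. Take $d$ from Lemma \ref{upper}, with $\Lambda=\Lambda_0+\epsilon/4$ and $\mathcal K$ a large ball. Let $\Gamma_0$ be generated by the support of $\mu$, and choose $j$ with $F_*\subset\operatorname{supp}\mu^j$.

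There are arbitrarily large $\ell$ with $\mu^\ell(G(X,\ell,r))\ge e^{\ell(I(X)-\epsilon/4)}$. For such an $\ell\ge j$, apply Proposition \ref{pp} to $\mu^\ell$ conditioned on $G(X,\ell,r)$. If $\ell$ is large, the law of a letter is at most $e^{\ell(\epsilon/2-I(X))}\mu^{\ell+j}$. Therefore
\[
\eta_n\le e^{t(\epsilon/2-I(X))}\mu^{n(\ell+j)}.
\]
This gives \eqref{reg}. It also shows that the law of $g_2^{-1}g_1$ is at most $e^{2t(\epsilon/2-I(X))}\mu^{2n(\ell+j)}$, so \eqref{en} follows from Lemma \ref{upper}.
\end{proof}

\section{Vectors carried by the boundary}

We choose the parameters in the following order. First $\epsilon$ is small. Then $d$ is given by Proposition \ref{energy}. Then $r$ is small, with $r\le\epsilon$ and $C_dr\le\epsilon$. Finally we fix the random product. The positive constants $c$ and $C$ which occur in exponents below do not depend on these choices. The constants implied by $\lesssim$ may depend on them, but not on $n$. We always write $t=n\ell$. A map $\Omega\to\HH^\infty$ is called \emph{bounded} if it is measurable and bounded in every Sobolev norm.

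The next lemma is the main estimate. It says that the vanishing of the leading term gives an exponential gain in the Hilbert space norm.

\begin{lemma}\label{key}
There is $c>0$ such that the following holds when $\epsilon$ is small. Let $g$ be $\gamma_n$ or $\gamma_n^{-1}$. Suppose that $g=b\,a_t\,b'$, where $b,b':\Omega\to G$ are measurable and $|b|,|b'|\le2rt$. Then, for every bounded $u:\Omega\to\NN$,
\[
\|\EE\,b\,a_tu\|\lesssim e^{(\beta-c)t}\sup\|u\|_d.
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|_d\le1$ and that $t$ is large. In this proof the indices $1$ and $2$ denote independent copies. Put $h=b_2^{-1}b_1$, so that $|h|\le4rt$. Then
\[
\|\EE\,b\,a_tu\|^2=\EE\langle a_{-t}ha_tu_1,u_2\rangle,\qquad a_{-t}ha_t=w_0a_t(w_0^{-1}h)a_t.
\]
Let $0<\theta\le\alpha_0$. Call a pair \emph{transverse} if $|\Delta_\alpha(w_0^{-1}h)|\ge e^{-\theta t}$ for all simple $\alpha$ with $\alpha(X)>0$.

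For a transverse pair write $w_0^{-1}h=\bar z\,m\,z\in\bar NLN$. By \eqref{cell}, the three factors have length at most $C(\theta+r)t+C$. Put $\bar z_t=a_t\bar za_{-t}$ and $z_t=a_{-t}za_t$. The logarithms of these two elements have norm $\lesssim e^{(C(\theta+r)-\alpha_0)t}$. The inner product equals
\[
\langle a_{2t}(mu_1+m(z_tu_1-u_1)),\ \bar z_t^{-1}w_0^{-1}u_2\rangle.
\]
Since $mu_1\in\NN$, Lemma \ref{lead} shows that, for small $\theta$ and $r$, its modulus is
\[
\lesssim e^{(2\beta+C(\theta+r))t}(e^{-2c_0t}+t^qe^{-\alpha_0t}).
\]
Only the norms of order at most $d_0+1$ enter here, so $C$ does not depend on $d$. We can therefore fix $\theta$, independently of $\epsilon$, so that the transverse pairs contribute $\lesssim e^{2(\beta-c)t}$ for some $c>0$.

Suppose next that $|\Delta_\alpha(w_0^{-1}h)|<e^{-\theta t}$ for some simple $\alpha$ with $\alpha(X)>0$. The operator $e^{-t\chi_\alpha(X)}\rho_\alpha(a_t)$ differs from the projection onto $\mathbb Rv_\alpha$ by at most $e^{-\alpha_0t}$. Hence
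\[
\|\rho_\alpha(a_{-t}ha_t)\|\lesssim e^{(2\chi_\alpha(X)-\theta+Cr)t}.
\]
The other summands of $\chi$ are estimated by subadditivity. Since $g_2^{-1}g_1=b_2'^{-1}(a_{-t}ha_t)b_1'$, we obtain
\[
\chi(\kappa(g_2^{-1}g_1))\le(2\chi(X)-\theta+Cr)t+C.
\]
By \eqref{moderate}, the inner product has modulus $\lesssim e^{4C_drt}\Phi_d(g_2^{-1}g_1)$. So \eqref{en} shows that these pairs contribute $\lesssim e^{(2\beta-\sigma\theta+C\epsilon)t}$. This proves the lemma, after decreasing $c$.
\end{proof}

For a bounded map $v:\Omega\to\HH^\infty$ we define
\[
\xi_n(v)=\EE\,x\,a_tv^{(t)}=\EE\,\gamma_nb_n^{-1}v^{(t)}.
\]
By \eqref{basis} and \eqref{vt} we have an expansion
\begin{equation}\label{expand}
b_n^{-1}v^{(t)}=\sum_ic_{n,i}(\omega)e_i,\qquad\sum_i\sup|c_{n,i}|\lesssim t^qe^{(Cr-\beta)t}\sup\|v\|_{d_*+q}.
\end{equation}

\begin{prop}\label{xi}
The vectors $\xi_n(v)$ satisfy
\begin{equation}\label{cauchy}
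\|\xi_{n+1}(v)-\xi_n(v)\|\lesssim t^qe^{-ct}\sup\|v\|_{d+q}.
\end{equation}
Their limit $\xi(v)\in\HH$ is given by
\begin{equation}\label{weak}
\langle\xi(v),w\rangle=\EE\,J(v,x^{-1}w),\qquad w\in\HH^\infty.
\end{equation}
Every non-empty open subset of $\Omega$ supports a map $v$ with $\xi(v)\ne0$. All the vectors $\xi(v)$ are orthogonal to every tempered subrepresentation of $\pi|_\Gamma$.
\end{prop}

\begin{proof}
We have $\xi_n(v)-\xi_{n+1}(v)=\EE\,x\,a_tu$, where $u=v^{(t)}-a_\ell v^{(t+\ell)}$. By \eqref{vt}, $u$ takes values in $\NN$. So Lemma \ref{key} gives \eqref{cauchy}, and Lemma \ref{lead} gives \eqref{weak}.

Let $J(v_1,w_1)=1$ and $\omega_1\in\Omega$. Take $w=x(\omega_1)w_1$, and let $v$ be $v_1$ times the indicator function of a small cylinder around $\omega_1$. Then \eqref{weak} is non-zero.

Finally, \eqref{expand} gives $\xi_n(v)=\sum_i\pi(f_{n,i})e_i$, where $|f_{n,i}|\le(\sup|c_{n,i}|)\,\eta_n$. Let $Q$ be the projection onto a tempered subrepresentation. Then $\|Q\pi(f)\|\le\|\lambda(f)\|\le\|\lambda(|f|)\|$ for all $f$. By \eqref{reg},
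\[
\|Q\xi_n(v)\|\lesssim t^qe^{(Cr+\epsilon-c_1)t}\sup\|v\|_{d_*+q},
\]
which tends to zero when $\epsilon$ is small.
\end{proof}

\section{A subrepresentation of $\pi|_\Gamma$}

Let $\mathcal M$ be the commutant of $\pi(\Gamma)$. Let $\mathcal B$ be the space of continuous sesquilinear forms on $\HH^\infty/\NN$. The group $L$ acts on $\mathcal B$ by
\[
(m\cdot B)(v,u)=B(w_0m^{-1}w_0^{-1}v,\,m^{-1}u).
\]
We denote by $\mathcal B^0$ the subspace fixed by the identity component $L^0$.

\begin{lemma}\label{finite}
The space $\mathcal B^0$ is finite dimensional.
\end{lemma}

\begin{proof}
The space $V$ of $K$-finite vectors is dense in $\HH^\infty$. So $B\in\mathcal B^0$ is determined by the form which it induces on $V/\bar\fn V$. This is a finitely generated $U(\fl)$-module, in which every $(\fk\cap\fl)$-type has finite multiplicity (\cite{wal}, Ch.~4). Choose a finite dimensional generating subspace $V_1$ which is stable under $\fk\cap\fl$. By invariance, $B$ is determined by its restriction to $V_1\times V/\bar\fn V$. In the second variable, this restriction vanishes outside a fixed finite set of isotypic components.
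\end{proof}

We now show that $\mathcal M$ acts pointwise on the boundary. This is where we need Lemma \ref{key} for the inverse products.

\begin{prop}\label{local}
For $T\in\mathcal M$ there is a measurable family of forms $B_\omega\in\mathcal B$, unique almost everywhere, such that
\begin{equation}\label{density}
\langle T\xi(v),w\rangle=\EE\,B_\omega(v(\omega),w_0^{-1}x(\omega)^{-1}w)
\end{equation}
for all bounded $v$ and all $w\in\HH^\infty$. Moreover, $|B_\omega(v,u)|\le M(\omega)\|v\|_{d_1}\|u\|_{d_1}$ for some integer $d_1$ and some integrable function $M$.
\end{prop}

\begin{proof}
Apply \eqref{cauchy} to $v=\varphi e_i$, where $\varphi$ is any measurable function with $|\varphi|\le1$. It shows that the functions $\omega\mapsto\langle Tx(\omega)a_te_i^{(t)},e_j\rangle$ converge in $L^1(\Omega)$, and that their norms are $\lesssim\tau_i^{d+q}\|T\|$. Let $A_{ij}$ be the limits. Put $d_1=d+q+d_*$. Then $M=\sum|A_{ij}|(\tau_i\tau_j)^{-d_1}$ is integrable. So, for almost every $\omega$, the matrix $A_{ij}(\omega)$ defines a form $A_\omega$ on $\HH^\infty$, with bound $M(\omega)$ in the norm $\|\cdot\|_{d_1}$. Expanding in the basis, we obtain for all bounded maps $v$ and $w$
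\begin{equation}\label{limit}
\EE\,A_\omega(v(\omega),w(\omega))=\lim_{n\to\infty}\EE\langle Tx\,a_tv^{(t)},w\rangle.
\end{equation}
Put $B_\omega(v,u)=A_\omega(v,x(\omega)w_0u)$. Then \eqref{density} holds, and it determines $B_\omega$ almost everywhere. It remains to show that $B_\omega$ vanishes when one of its arguments lies in $\NN$.

If $v$ takes values in $\NN$, then $\xi(v)=0$ by \eqref{weak}. By separability, this settles the first argument.

Now let $u\in\NN$, put $w(\omega)=x(\omega)w_0u$, and let $v$ be any bounded map. We have
\[
\gamma_n^{-1}=(b_n^{-1}w_0)\,a_t\,(w_0^{-1}x^{-1}),\qquad\gamma_n^{-1}w=b_n^{-1}w_0a_tu.
\]
Since $T$ commutes with $\gamma_n$, the expansion \eqref{expand} gives
\[
\EE\langle Tx\,a_tv^{(t)},w\rangle=\sum_i\big\langle Te_i,\ \EE\,b_n^{-1}w_0a_t(\overline{c_{n,i}}\,u)\big\rangle.
\]
By Lemma \ref{key} and \eqref{expand}, this is $O(t^qe^{(Cr-c)t})$. Hence \eqref{limit} vanishes for every $v$. By separability again, $B_\omega(\cdot,\NN)=0$ almost everywhere.
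\end{proof}

For $x,y\in G$ with $w_0^{-1}x^{-1}y\in\mathcal O$ we put
\[
m(x,y)=(w_0^{-1}x^{-1}y)_0\in L.
\]
The condition on $x$ and $y$ is symmetric. For $p,p'\in P$ we have
\begin{equation}\label{mrules}
\begin{gathered}
m(y,x)=w_0^{-1}m(x,y)^{-1}w_0^{-1},\\
m(xp,yp')=w_0^{-1}(p)_0^{-1}w_0\,m(x,y)\,(p')_0.
\end{gathered}
\end{equation}
Fix a constant sequence $\omega_0\in\Omega$, and let $x_0=x(\omega_0)$. By Zariski density there is $\gamma_*\in\Gamma$ such that $m(x_0,y_0)$ is defined for $y_0=\gamma_*x_0$. Let $\Omega_0$ be a cylinder around $\omega_0$ which is so small that $m(x(\omega),\gamma_*x(\omega'))$ is defined for all $\omega,\omega'\in\Omega_0$.

\begin{prop}\label{holonomy}
For every $T\in\mathcal M$ there is a unique $B^T\in\mathcal B^0$ such that
\[
B_\omega=m(x(\omega),y_0)\,m(x_0,y_0)^{-1}\cdot B^T\qquad\text{for almost all }\omega\in\Omega_0.
\]
\end{prop}

\begin{proof}
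For $\omega,\omega'\in\Omega_0$ write $x=x(\omega)$, $y=\gamma_*x(\omega')$, and $w_0^{-1}x^{-1}y=\bar z\,m\,z$. For $u\in\HH^\infty$, Lemma \ref{lead} gives
\[
w_0^{-1}x^{-1}y\,a_tu^{(t)}\equiv mu+m\,p_t^+(X)\big(a_{-t}za_t-1\big)u^{(t)}\pmod\NN.
\]
The last term is $O(t^{2q}e^{-\alpha_0t})$ in every Sobolev norm, uniformly in $\omega,\omega'$ and for $u$ in a bounded set. Let $v,v'$ be bounded maps supported in $\Omega_0$. Put $w=\gamma_*\xi_n(v')$ in \eqref{density}, and let $n\to\infty$. We get
\[
\langle T\xi(v),\gamma_*\xi(v')\rangle=\EE_\omega\EE_{\omega'}\,B_\omega\big(v(\omega),m(x,y)v'(\omega')\big).
\]
The left hand side is also the complex conjugate of $\langle T^*\xi(v'),\gamma_*^{-1}\xi(v)\rangle$. We compute this in the same way, using the forms $B^*_{\omega'}$ attached to $T^*$. Define $B'_{\omega'}\in\mathcal B$ by $B'_{\omega'}(v,u)=\overline{B^*_{\omega'}(u,w_0^{-2}v)}$. Since $v$ and $v'$ are arbitrary, the two computations and \eqref{mrules} give
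\begin{equation}\label{transport}
B_\omega=m(x,y)\cdot B'_{\omega'}
\end{equation}
for almost all $(\omega,\omega')\in\Omega_0\times\Omega_0$.

Fixing one variable at a typical value, we see that $B_\omega$ and $B'_{\omega'}$ agree almost everywhere with continuous families of translates of fixed forms. We replace them by these families. Since the measure has full support, \eqref{transport} then holds on all of $\Omega_0\times\Omega_0$. Put $B^T=B_{\omega_0}$. The stated formula follows, and it remains to show that $L^0$ fixes $B^T$.

The stabiliser $L_1$ of $B^T$ is a closed subgroup of $L$. By \eqref{transport}, it contains the cross ratios
\[
[x,y]=m(x_0,y_0)\,m(x,y_0)^{-1}\,m(x,y)\,m(x_0,y)^{-1}
\]
for all $\omega,\omega'\in\Omega_0$. By \eqref{mrules}, $[x,y]$ defines an analytic function of $(xP,yP)$ near $(x_0P,y_0P)$, with value $e$ at that point. Let $\varphi$ be a linear functional on $\fl$ which vanishes on the Lie algebra of $L_1$. Then $\varphi(\log[x,y])=0$ for $\omega$ and $\omega'$ near $\omega_0$. By Proposition \ref{pp}(c), applied in each variable in turn, $\varphi(\log[x,y])$ vanishes on a full neighbourhood of $(x_0P,y_0P)$.

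Write $x_0^{-1}y_0=z_1w_0m_0z_2$ with $z_1,z_2\in N$ and $m_0\in L$. For small $Y\in\fn$ and $Z\in\bar\fn$ take
\[
x=x_0z_1\exp(-\Ad(w_0)Y),\qquad y=x_0z_1w_0\exp(Z)m_0.
\]
Then the cross ratio equals $(\exp Y\exp Z)_0$. The mixed second derivative of its logarithm at the origin is the $\fl$-component of the Lie bracket of $Y$ and $Z$. So $\varphi$ vanishes on all these components.

These components span $\fl$. Indeed, an element of $\fl$ is orthogonal to all of them for the Killing form if and only if it centralises $\fn$, and if and only if it centralises $\bar\fn$. Such elements form an ideal of $\fg$ which does not contain $X$, and this ideal is zero because $\fg$ is simple. Hence $\varphi=0$, and $L_1\supset L^0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a connected non-compact simple Lie group with finite centre, let $\Gamma$ be a Zariski dense discrete subgroup, and let $\pi$ be a non-trivial irreducible unitary representation of $G$. Then at least one of the following holds.
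\begin{enumerate}
\item $\|\pi(f)\|\le\|\lambda(|f|)\|$ for every finitely supported function $f$ on $\Gamma$.
\item $\pi|_\Gamma$ contains a non-tempered irreducible subrepresentation which occurs with finite multiplicity.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the first statement fails, so that \eqref{cond} holds. Let $\HH_0$ be the closed $\Gamma$-invariant subspace generated by the vectors $\xi(v)$ with $v$ supported in $\Omega_0$. By Proposition \ref{xi}, it is non-zero and has no non-zero tempered subrepresentation.

The map $T\mapsto B^T$ is linear. If $B^T=0$, then $T$ vanishes on $\HH_0$, by Proposition \ref{holonomy} and \eqref{density}. Every bounded intertwining operator $\HH_0\to\HH$ extends by zero to an element of $\mathcal M$. Therefore
\begin{equation}\label{bound}
\dim\operatorname{Hom}_\Gamma(\HH_0,\HH)\le\dim\mathcal B^0<\infty.
\end{equation}
So $\HH_0$ is a finite sum of irreducible representations, and each of them has finite multiplicity in $\HH$.
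\end{proof}

\section{Rapid decay and holomorphic representations}

\subsection{The threshold}
A finitely generated group has \emph{rapid decay} if $\|\lambda(f)\|\le C(1+n)^C\|f\|_2$ whenever $f$ is supported on words of length at most $n$. We say that $\Gamma$ has rapid decay if all its finitely generated subgroups do. Examples are hyperbolic groups, groups which are hyperbolic relative to virtually nilpotent subgroups, Coxeter groups, and all their subgroups (cf.\ \cite{cha}).

\begin{thm}\label{rd}
Let $G$, $\Gamma$ and $\pi$ be as in Theorem \ref{main}, and suppose that $\Gamma$ has rapid decay. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $p(\pi,\Gamma)>2$.
\item[(ii)] $\pi|_\Gamma$ is not tempered.
\item[(iii)] $\pi|_\Gamma$ contains a non-tempered irreducible subrepresentation with finite multiplicity.
\end{enumerate}
If $p(\pi,\Gamma)<2$, then $\pi|_\Gamma$ has no irreducible subrepresentation.
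\end{thm}

\begin{proof}
If a dense set of vectors has coefficients in $\ell^2(\Gamma)$, then $\pi|_\Gamma$ embeds in a multiple of $\lambda$. As $\Gamma$ is infinite, $\lambda$ has no irreducible subrepresentation (\cite{bh}, Prop.~7.A.4). This proves the last statement. If a dense set of vectors has coefficients in $\ell^p(\Gamma)$ for all $p>2$, then $\pi|_\Gamma$ is tempered (\cite{chh}, Thm.~1). So (ii) implies (i). Clearly (iii) implies (ii). It remains to deduce \eqref{cond} from (i).

Define
\[
\psi(X)=\lim_{r\to0}\,\limsup_{n\to\infty}\frac1n\log\#(\Gamma\cap G(X,n,r)).
\]
The matrix coefficients of $\pi$ vanish at infinity (\cite{hm}). So $\beta(X)<0$ for $X\ne0$, by Lemma \ref{lead}(a). Suppose that $\psi+2\beta\le0$ on the unit sphere of $\fa^+$. Then $\psi+p\beta<0$ there for every $p>2$. The covering argument of Lemma \ref{upper} gives $\sum_\Gamma\Phi_d^p<\infty$ for some $d$, contrary to (i). Hence $\psi(X)+2\beta(X)>0$ for some $X\neq0$.

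Let $r$ be small, and choose a large $\ell$ with $\#(\Gamma\cap G(X,\ell,r))\ge e^{(\psi(X)-r)\ell}$. Apply Proposition \ref{pp} to the uniform measure on this set, with $\Gamma_0\subset\Gamma$. Each letter has probability at most $Ce^{(r-\psi(X))\ell}$.

Suppose that $s_1\cdots s_n=s_1'\cdots s_n'$, and extend the two words by a common tail to sequences $\omega$ and $\omega'$. By Proposition \ref{pp}(b), $x(\omega')=x(\omega)p$ with $p\in P$ and $|p|\le2C$. So
\[
s_1^{-1}s_1'=b_1(\omega)^{-1}(a_{-\ell}\,p\,a_\ell)\,b_1(\omega')
\]
has length at most $4rr_0+C'$, where $r_0=\ell$ and $C'$ does not depend on $\ell$. Thus a given value of $\gamma_n$ allows at most $Ce^{Cr\ell}$ first letters. By induction on $n$, we get $\max\eta_n\le e^{(Cr-\psi(X))t}$, where $t=n\ell$. Rapid decay now gives
\[
\|\lambda(\eta_n)\|\le e^{(Cr-\psi(X)/2)t}\qquad\text{for large }n.
\]

On the other hand, $\eta_n$ is supported in $G(X,t,3r)$. Apply Lemma \ref{lower} with $d=d_*$, and expand the vectors $v_g$ by means of \eqref{basis}. For large $n$ this gives a function $f$ with $|f|\le\eta_n$ and $\|\pi(f)\|\ge e^{(\beta(X)-Cr)t}$. The constants $C$ do not depend on $r$. So \eqref{cond} holds when $r$ is small.
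\end{proof}

\subsection{Holomorphic representations}
Suppose that $\DD=G/K$ is a bounded symmetric domain, with generic norm $h(z,w)$. For $SU(n,m)$ this is $\det(I_n-zw^*)$. Let $\nu>0$ be a rational point of the Wallach set, and let $\HH_\nu$ be the Hilbert space with reproducing kernel $K_w(z)=h(z,w)^{-\nu}$ (cf.\ \cite{fk}). After replacing $G$ by a finite cover, we have an irreducible unitary representation $\pi_\nu$ on $\HH_\nu$, in which $gK_w$ is a non-zero multiple of $K_{gw}$. The minimal holomorphic representations are of this form.

If $t_i$ are the usual coordinates of $\kappa(g)$, then
\[
|\langle gK_0,K_0\rangle|=h(g0,g0)^{\nu/2}=\prod_i(\cosh t_i)^{-\nu}.
\]
Let $\delta(\Gamma)$ be the abscissa of convergence of the series $\sum_\Gamma h(\gamma0,\gamma0)^{s/2}$.

\begin{thm}\label{hol}
Suppose that \eqref{cond} holds for $\pi_\nu$. This is the case if $\Gamma$ has rapid decay and $\delta(\Gamma)>2\nu$. Then there is a complex measure $\varrho$ on $\partial\DD$ such that
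\[
z\mapsto\int_{\partial\DD}h(z,\zeta)^{-\nu}\,d\varrho(\zeta)
\]
is a non-zero element of $\HH_\nu$ which generates an irreducible non-tempered representation of $\Gamma$. This representation occurs in $\HH_\nu$ with multiplicity one. If instead $\delta(\Gamma)<2\nu$, then $\pi_\nu|_\Gamma$ has no irreducible subrepresentation.
\end{thm}

\begin{proof}
If $\delta(\Gamma)<2\nu$, then all the coefficients $\langle\gamma K_w,K_z\rangle$ lie in $\ell^2(\Gamma)$. If $\delta(\Gamma)>2\nu$, then $p(\pi_\nu,\Gamma)>2$. So the statements about $\delta(\Gamma)$ follow from the proof of Theorem \ref{rd}.

Assume \eqref{cond}. We first show that $\dim\mathcal B^0\le1$. For $B\in\mathcal B^0$ put $F(w,z)=B(K_w,w_0^{-1}K_z)$. This function is antiholomorphic in $w$ and holomorphic in $z$. It determines $B$, since the $K_z$ span a dense subspace of $\HH_\nu^\infty$. Suppose that $F(0,0)=0$. Then $F$ vanishes on the orbit
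\[
\{(\bar zm0,\ zm0):\bar z\in\bar N,\ z\in N,\ m\in L^0\}.
\]
The spaces $\fn$ and $\bar\fn$ have the same image in $\fg/\fk$, and $\fg=\fk+\fl+\fn$. So the tangent space of the orbit at $(0,0)$ contains the diagonal. For the complex structure in which $F$ is holomorphic, the diagonal is a maximal totally real subspace. The orbit therefore contains a maximal totally real submanifold, and $F=0$. By \eqref{bound}, $\HH_0$ is irreducible and has multiplicity one.

The group $\bar NL$ preserves $\NN$ and is transitive on $\DD$. Hence $K_0\notin\NN$. Let $X_i$ be the coordinates of $X$, and let $\zeta_0=\lim a_t0\in\partial\DD$. We have
\[
a_tK_0=\prod_i(\cosh tX_i)^{-\nu}K_{a_t0}.
\]
Comparison with Lemma \ref{lead}(a) shows that $\beta=-\nu\sum|X_i|$, and that
\[
J(K_0,g^{-1}K_z)=\lim_{t\to\infty}e^{-\beta t}(ga_tK_0)(z)=j(g)\,h(z,g\zeta_0)^{-\nu}.
\]
Here $j$ is a continuous function on $G$ without zeros. Let $v$ be $K_0$ times the indicator function of a small cylinder $\Omega_1\subset\Omega_0$. By \eqref{weak},
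\[
\xi(v)(z)=\EE\big[1_{\Omega_1}\,j(x)\,h(z,x\zeta_0)^{-\nu}\big].
\]
This is an element of $\HH_0$ of the required form, and it does not vanish at $z=0$.
\end{proof}

Condition \eqref{cond} passes from a subgroup to any larger discrete group. It also persists under small deformations which remain discrete and faithful, because $\|\pi(f)\|$ is lower semicontinuous. This gives many examples.

\begin{example}
Let $\Gamma_1$ be a uniform lattice in a subgroup $SO_0(k,1)\subset G$. Suppose that $h(g0,g0)^{1/2}$ is comparable to $e^{-R}$ on this subgroup, where $R$ is the hyperbolic displacement of $g$. Let $f$ be the indicator function of a ball of radius $R$ in $\Gamma_1$, multiplied by suitable phases. Then $\|\pi_\nu(f)\|\ge ce^{(k-1-\nu)R}$, while $\|\lambda(|f|)\|\le CR^Ce^{(k-1)R/2}$ by rapid decay. So \eqref{cond} holds for $\Gamma_1$ when $k-1>2\nu$.

For the minimal representation of $SU(n,m)$ we have $\nu=1$, and the inequality reads $k>3$. When $k=n$ and $m=1$, this is Sepp\"anen's condition $n-m>2$. For $3<k\le n$, Theorem \ref{hol} applies to every Zariski dense discrete group which contains $\Gamma_1$. Zariski density cannot be omitted. Indeed, if $k<n$ and $m\ge2$, then $\Gamma_1$ has a non-compact centraliser. This centraliser acts on each multiplicity space with coefficients vanishing at infinity, so no irreducible representation of $\Gamma_1$ occurs with finite non-zero multiplicity.

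For the minimal holomorphic representation of $SO_0(k,2)$, with $k\ge4$ even, we have $2\nu=k-2$, so the inequality always holds. Suitable lattices $\Gamma_1$ have arbitrarily small bending deformations in $SO_0(k,2)$ which are discrete, faithful and Zariski dense (\cite{kas}, Section~6). The restriction to any sufficiently small such deformation has an irreducible boundary component of multiplicity one.
\end{example}

\end{document}
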